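# The Darling–Erdős theorem in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximum of the standardized norms $\|S_k\|/\sqrt k$ of a random walk in an arbitrary separable Banach space has a Gumbel limit. The hypotheses are weaker than the compact law of the iterated logarithm, and in spaces of type 2 they are necessary and sufficient. Neither a central limit theorem nor a finite second moment of the norm is required. The same estimates give an integral test for upper and lower functions in every separable Banach space, and the null distribution of the fully weighted CUSUM statistic. In Hilbert space we compute the centering constants explicitly.

## 1 Introduction

This paper concerns the largest value of a standardized random walk in infinite dimensions. We show that its fluctuations follow the same extreme value law as on the real line, whatever the geometry of the norm. The results apply to functional data, kernel mean embeddings and empirical processes.

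Let $X,X_1,X_2,\dots$ be i.i.d. random vectors in a real separable Banach space $B$, and let $S_k=X_1+\dots+X_k$. We write $LL\,t=\log\log(t\vee e^e)$ and $a_n=\sqrt{2LL\,n}$, and we study
$$M_n=\max_{1\le k\le n}\frac{\|S_k\|}{\sqrt k}.$$

For $B=\mathbb R$, Darling and Erdős [4] found the Gumbel limit of $M_n$ under a third moment condition. Shorack [23] derived it from an almost sure invariance principle. Einmahl [8] showed that the classical centering is correct if and only if $EX^2 1_{\{|X|>t\}}=o(1/LL\,t)$. The extension to Euclidean space is due to Horváth [14] and, under second moments, to Dierickx and Einmahl [7].

In infinite dimensions, the law of the iterated logarithm (LIL) was characterized by Ledoux and Talagrand [20]; see also Einmahl and Li [10]. Its refinements are known in special situations:

- Kuelbs [18] and Albin [2] proved integral tests for certain Gaussian processes.
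- Einmahl [9] proved an integral test for sums in Hilbert space.
- Chung [3] and Adler and Brown [1] treated empirical distribution functions.

Kuelbs and Zinn [19] point out the difficulties of an infinite-dimensional Darling–Erdős theorem, and obtain almost sure results for maxima of Gaussian vectors. For functional data, Torgovitski [24] uses a Darling–Erdős limit after projecting onto finitely many principal components. To our knowledge, neither the Darling–Erdős theorem nor the integral test was known for sums in a general Banach space. We establish both. The usual reduction to Brownian motion is unavailable, because the LIL does not imply the central limit theorem.

One step of our proof resembles the method of Dehling, Vuk and Wendler [5] for weighted two-sample U-statistics. They use the Hoeffding decomposition to split a nonlinear statistic into a real random walk and a remainder. A maximal inequality shows that the remainder is uniformly $o_P(1/a_n)$, so the random walk determines the limit. A norm has no dominant linear part over the whole time range. We show that it has one locally: near a crossing of a high level $u$, on time windows of relative length $u^{-2}$. The Hoeffding decomposition is applied here to functions of the overshoot over that level.

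Section 2 states the results, and Section 3 gives examples. The proofs are in Section 4. The published inequalities that we use are stated in the appendix.

## 2 Main theoretical results

Fix a countable, symmetric, weak\*-dense subset $\mathcal D$ of the dual unit ball, so that $\|x\|=\sup_{f\in\mathcal D}f(x)$. We assume throughout that $X$ is not almost surely zero.

**Definition 2.1.** We call $X$ *admissible* if

- **(A1)** $EX=0$ and $\sigma^2:=\sup_{f\in\mathcal D}Ef(X)^2<\infty$;
- **(A2)** $V(t):=E\min(\|X\|^2,t)=o(LL\,t)$ as $t\to\infty$;
- **(A3)** $E\|S_n\|=o(\sqrt{n\,LL\,n})$.

By dominated convergence, (A2) follows from
$$E\big(\|X\|^2/LL\|X\|\big)<\infty. \tag{1}$$
For centered $X$ satisfying (1), condition (A3) is equivalent to $S_n/\sqrt{n\,LL\,n}\to0$ in probability [10]. Hence, by [20], every $X$ that satisfies the compact LIL is admissible and satisfies (1).

**Definition 2.2.** For admissible $X$, put
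$$p_k(u)=P\Big(\|S_k\|>\sigma u\sqrt k,\ \max_{i\le k}\|X_i\|\le\sigma\sqrt k\Big),\qquad \lambda_n(u)=LL\,n\sum_{k=1}^n\frac{p_k(u)}k .$$
The centering constants are $u_n=\inf\{u\ge0:\lambda_n(u)\le1\}$ and $b_n=a_nu_n$.

By [8], the centering cannot be a function of the covariance alone, even on the real line. Explicit formulas are given in Theorem 5. Our main result is the following.

**Theorem 1.** *Let $X$ be admissible. Then $b_n\sim2LL\,n$, and*
$$\frac{a_n}{\sigma}M_n-b_n\xrightarrow{\ d\ }G,\qquad G(x)=\exp(-e^{-x}).$$

We outline the proof for $\sigma=1$. Let $f_k$ be a functional that almost attains the norm of $S_k$. For $k\le l\le k(1+T/u^2)$, write
$$\|S_l\|=f_k(S_l)+\big(\|S_l\|-f_k(S_l)\big).$$
Given the first $k$ summands, the first term is a real random walk. The second term is nonnegative. We first show that the overshoot $u(\|S_k\|/\sqrt k-u)$ is asymptotically standard exponential (Proposition 4.4). It follows that the linear term already accounts for the whole tail probability at the end of the window. A maximal inequality then makes the remainder negligible throughout the window (Proposition 4.5).

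In spaces of type 2, which include Hilbert spaces and $L^p$ for $2\le p<\infty$, the hypotheses cannot be weakened.

**Theorem 2.** *Suppose that $c\,a_nM_n-\beta_n$ converges in distribution for some $c>0$ and some $\beta_n=O(LL\,n)$. Then (A1) and (A2) hold. If $B$ has type 2, then (A1) and (A2) imply (A3). They are therefore necessary and sufficient for a Gumbel limit of this form in such spaces.*

The next theorem extends the Kolmogorov–Erdős–Feller–Petrovskii test.

**Theorem 3.** *Let $X$ be admissible and satisfy (1). For every nondecreasing positive sequence $(\varphi_n)$,*
$$P\big(\|S_n\|>\sigma\varphi_n\sqrt n\ \text{ infinitely often}\big)=0\ \text{ or }\ 1,$$
*according as $\sum_n \frac{LL\,n}{n}\,p_n(\varphi_n)$ converges or diverges.*

We next consider the weighted tied-down walk
$$T_n=\max_{1\le k<n}\sqrt{\frac n{k(n-k)}}\ \Big\|S_k-\frac knS_n\Big\|.$$

**Theorem 4.** *If $X$ is admissible, then $\frac{a_n}\sigma T_n-b_n\xrightarrow{d}G_2$, where $G_2(x)=\exp(-2e^{-x})$.*

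**Corollary 2.3.** *Compute $T_n$ from observations $\mu_i+X_i$, with $X$ admissible. Reject the hypothesis $\mu_1=\dots=\mu_n$ when $a_nT_n/\sigma-b_n$ exceeds the upper $\alpha$-quantile of $G_2$. This test has asymptotic level $\alpha$. It is consistent against a single jump $\Delta_n$ after time $k_n$ whenever*
$$\liminf_{n\to\infty}\frac{k_n(n-k_n)\|\Delta_n\|^2}{n\,LL\,n}>2\sigma^2 .$$

*Proof.* The level follows from Theorem 4. Under the alternative,
$$T_n\ge\sqrt{\frac{k_n(n-k_n)}n}\,\|\Delta_n\|-\frac{\|S_{k_n}\|}{\sqrt{k_n}}-\frac{\|S_n-S_{k_n}\|}{\sqrt{n-k_n}}.$$
The last two terms are $o_P(a_n)$ by (A3), and the critical value for $T_n$ is $(1+o(1))\sigma a_n$. ∎

**Theorem 5.** *(i) Let $X$ be admissible with $E\|X\|^3<\infty$. Suppose that the Lévy distance between the law of $\|S_k\|/(\sigma\sqrt k)$ and that of a random variable $\Theta$ is $O((\log k)^{-3})$. Then*
$$u_n=\inf\Big\{u:P(\Theta>u)\le\frac1{\log n\,LL\,n}\Big\}+o(1/a_n).$$

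*(ii) Let $B$ be a Hilbert space. Suppose that $EX=0$ and $E\|X\|^21_{\{\|X\|>t\}}=o(1/LL\,t)$. Let $\sigma^2=\sigma_1^2=\dots=\sigma_d^2>\sigma_{d+1}^2\ge\dots$ be the eigenvalues of the covariance operator. Then $X$ is admissible, and*
$$b_n=2LL\,n+\frac d2\log LL\,n-\log\Gamma(d/2)-\frac12\sum_{i>d}\log\Big(1-\frac{\sigma_i^2}{\sigma^2}\Big)+o(1).$$

The tail condition in (ii) is the one that Einmahl [8] showed to be necessary on the real line.

**Remark 1.** The proofs of Theorems 1, 3, 4 and 5(i) use only that the norm is a supremum of countably many measurable linear functionals. These results therefore also hold for empirical processes indexed by a countable class of functions.

**Remark 2.** We do not claim that (A3) is necessary in general spaces. Dependent observations and the estimation of $\sigma$ and $b_n$ are not treated here.

## 3 Examples

*Gaussian vectors.* Theorem 5(i) applies to every centered Gaussian $X$, with $\Theta=\|X\|/\sigma$. No smoothness of the norm is needed.

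*Kernel change-point statistics.* Let $h$ be a bounded positive definite kernel with a measurable feature map $\Phi$ into a separable Hilbert space. For i.i.d. data $\zeta_i$, put $X_i=\Phi(\zeta_i)-E\Phi(\zeta_i)$. Then
$$T_n^2=\max_{1\le k<n}\frac{k(n-k)}n\,\mathrm{MMD}_k^2,$$
where $\mathrm{MMD}_k$ is the maximum mean discrepancy between the empirical laws before and after $k$. Theorems 4 and 5(ii) give its null limit without trimming the range of $k$. The $\sigma_i^2$ are the eigenvalues of the degenerate part of $h$.

*The Cramér–von Mises norm.* For the uniform empirical process in $L^2[0,1]$, we have $\sigma_i=1/(\pi i)$. Since $\prod_{i\ge2}(1-i^{-2})=1/2$,
$$b_n=2LL\,n+\tfrac12\log LL\,n+\tfrac12\log(2/\pi)+o(1).$$

*The Kolmogorov–Smirnov norm.* For the same process in the supremum norm, $\sigma=1/2$. Theorem 5(i) applies by [17], with $P(\Theta>u)\sim2e^{-u^2/2}$. Thus $b_n=2LL\,n+\log LL\,n+\log2+o(1)$.

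*Infinite variance.* In $\ell^2$, let $X=\pm r_Ne_N$ with an independent fair sign, where $P(N=i)$ is proportional to $i^{-2}$ and $r_i^2=i/(\log(i+1)\,LL\,i)$. Then $\sigma<\infty$, and $V(t)$ has order $\log LL\,t$. Theorem 1 applies, although $E\|X\|^2=\infty$ and the central limit theorem fails.

## 4 Proofs

Except in the proof of Theorem 2, we normalize $\sigma=1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

### 4.1 Proof of Theorem 1

We first treat bounded summands. A *regular array* is a sequence of triples $(Z,k,u)$, whose index we suppress, with the following properties. The vector $Z$ is centered and satisfies $\|Z\|\le\tau$, the $W_l$ are the partial sums of independent copies $Z_i$ of $Z$, and
$$u\to\infty,\qquad \frac{\tau u}{\sqrt k}\to0,\qquad \sup_{f\in\mathcal D}Ef(Z)^2\to1,\qquad E\|W_k\|=o(u\sqrt k).$$
In particular, $k/u^2\to\infty$. Since $E\|W_l\|$ is nondecreasing and subadditive in $l$, regularity is preserved when $k$ and $u$ are changed by factors bounded away from $0$ and $\infty$. A limit relation valid for all regular arrays is uniform over such changes, as one sees by selecting a worst case for each index.

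Up to and including Proposition 4.7, we work with a regular array. Put
$$Y_l=u\Big(\frac{\|W_l\|}{\sqrt l}-u\Big),\qquad\pi_l=P(Y_l>0),\qquad v(f)=Ef(Z)^2 .$$
Let $\mathcal F_l$ be generated by $Z_1,\dots,Z_l$. Let $f_l$ be the first element of $\mathcal D$ with $f_l(W_l)\ge\|W_l\|-1$. We call a quantity *negligible* if it is $O(e^{-(1/2+\delta)u^2})$ for some $\delta>0$. Finally, $(\xi_t)$ denotes Brownian motion with unit variance and drift $-1/2$, started at zero.

**Lemma 4.1.**

*(a) $\pi_k=e^{-(1/2+o(1))u^2}$.*

*(b) There are events $\Omega\in\mathcal F_k$ with $P(\{Y_k>-u\}\setminus\Omega)=o(\pi_k)$, on which $v(f_k)$ and $k^{-1}\sum_{i\le k}f_k(Z_i)^2$ converge uniformly to $1$.*

*(c) If $m=O(k/u^2)$ and $\delta>0$, then $P(\max_{l\le m}\|W_l\|>\delta u\sqrt k)=O(e^{-u^2})$.*

*Proof.* Part (c) and the upper bound in (a) follow from Lemma A.1(a). The lower bound follows from Lemma A.2, applied to functionals with $v(f)\to1$.

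For (b), fix $\varepsilon\in(0,1)$. Apply Lemma A.1(a) to the class $\{f\in\mathcal D:v(f)<1-\varepsilon\}$. It shows that $P(Y_k>-u,\ v(f_k)<1-\varepsilon)$ is negligible. By symmetrization and contraction [21, Lemma 6.3 and Theorem 4.12],
$$E\sup_{f\in\mathcal D}\Big|\sum_{i\le k}\big(f(Z_i)^2-v(f)\big)\Big|\le C\tau E\|W_k\|=o(k).$$
The summands are bounded by $\tau^2$ and eventually have variance at most $2\tau^2$. By Lemma A.1(a), the supremum exceeds $\varepsilon k$ with probability at most $\exp(-c\varepsilon^2k/\tau^2)$, which is negligible. Now let $\varepsilon\to0$ sufficiently slowly. ∎

The next lemma says that a function supported on an exceedance event has little mass in Hoeffding degrees below $u^2/4$. It is analogous to the small-set estimates of Kahn, Kalai and Linial [15], with concentration in place of hypercontractivity.

**Lemma 4.2.** *For each $\kappa\in(0,1/4)$ there is $\delta=\delta(\kappa)>0$ such that the following holds eventually. If $g$ is a symmetric function of $Z_1,\dots,Z_k$ with $0\le g\le1_{\{\|W_k\|>(1-\delta)u\sqrt k\}}$, then*
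$$\|E(g\mid\mathcal F_m)\|_2^2\le(m/k)^{\kappa u^2}\|g\|_2^2+e^{-(1/2+\delta)u^2}\qquad\text{for all }m\le k .$$

*Proof.* The function $\rho\mapsto(1+\rho)^{-1}+\kappa\log\rho$ has value $1/2$ and negative derivative at $\rho=1$. We can therefore choose $\rho\in(0,1)$ and $\delta>0$ with
$$\frac{(1-\delta)^2}{1+\rho}+\kappa\log\rho>\frac12+\delta .$$

Let $m_0=\lfloor\rho k\rfloor$. Obtain $W'$ and $g'$ from $W_k$ and $g$ by replacing $Z_{m_0+1},\dots,Z_k$ with independent copies. The pair $(W_k,W')$ is a sum of independent vectors in $B\times B$, which we equip with the sum of the two norms. Moreover,
$$\sup_{f,f'\in\mathcal D}E\big(f(W_k)+f'(W')\big)^2\le(1+o(1))\big(4m_0+2(k-m_0)\big)=2k(1+\rho+o(1)).$$
Lemma A.1(a) gives
$$\|E(g\mid\mathcal F_{m_0})\|_2^2=Egg'\le P\big(\|W_k\|+\|W'\|>2(1-\delta)u\sqrt k\big)\le\exp\Big(-\frac{(1-\delta)^2-o(1)}{1+\rho}u^2\Big).$$

We use the notation of Lemma A.4. For $d\le\kappa u^2$,
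$$r_d(m_0)\ge\Big(\frac{m_0-\kappa u^2}k\Big)^{\kappa u^2}=e^{(\kappa\log\rho+o(1))u^2}.$$
Hence $\sum_{d\le\kappa u^2}\|g_d\|_2^2\le e^{-(1/2+\delta)u^2}$ eventually. For $d>\kappa u^2$ we have $r_d(m)\le(m/k)^{\kappa u^2}$, and the claim follows from Lemma A.4. ∎

We now define the linear part. Let $m,m'\ge0$ be integers with $mu^2/k\to s<\infty$ and $m'u^2/k\to t<\infty$. Let $I$ be an independent, uniformly chosen $m$-subset of $\{1,\dots,k\}$. Put $k'=k-m+m'$ and
$$W'=W_{k+m'}-\sum_{i\in I}Z_i,\qquad Y'=u\Big(\frac{\|W'\|}{\sqrt{k'}}-u\Big),\qquad\Lambda=u\Big(\frac{f_k(W')}{\sqrt{k'}}-u\Big).$$
Then $Y'$ has the law of $Y_{k'}$, and $\Lambda\le Y'$. For $l\ge k$ we also write
$$Y_l=\Lambda_l+R_l,\qquad\Lambda_l=u\Big(\frac{f_k(W_l)}{\sqrt l}-u\Big),\qquad R_l\ge0. \tag{2}$$

**Lemma 4.3.** *Take any sequence of outcomes in $\Omega$ along which $Y_k\to y\in(-\infty,\infty]$. The conditional law of $\Lambda$ given $\mathcal F_k$ converges weakly on $(-\infty,\infty]$ to the law of $y+\xi_{s+t}$. If $m=0$, the conditional law of $\max_{k\le l\le k'}\Lambda_l$ converges to that of $y+\max_{[0,t]}\xi$.*

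*Proof.* The conditional mean of $\Lambda$ is
$$(u^2+Y_k+o(1))\Big(1-\frac mk\Big)\sqrt{\frac k{k'}}-u^2=(1+o(1))Y_k-\frac{s+t}2+o(1).$$
Its conditional variance is
$$\frac{u^2}{k'}\Big[\frac{m(k-m)}{k-1}\Big(\frac1k\sum_{i\le k}f_k(Z_i)^2-\frac{f_k(W_k)^2}{k^2}\Big)+m'v(f_k)\Big].$$
This is bounded, which settles the case $y=\infty$.

If $y<\infty$, the deleted and the added terms contribute variances tending to $s$ and $t$. The two sums are conditionally independent, and their scaled summands are $O(u\tau/\sqrt k)=o(1)$. Apply Lemma A.3 to the first sum and Lindeberg's theorem to the second; a sum with vanishing variance can be replaced by its mean. The last assertion follows in the same way from the functional form of Lindeberg's theorem. ∎

**Proposition 4.4.** *For every real $y$, $P(Y_k>y)/\pi_k\to e^{-y}$. If $k'=k(1+O(u^{-2}))$, then $\pi_{k'}\sim\pi_k$.*

*Proof.* Take $m=m'$ and $s=t>0$, so that $(Y_k,Y')$ is exchangeable. By Lemma 4.3, for each $K$ there is $c_K>0$ such that eventually
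$$\pi_k\ge P(\Lambda>0)\ge c_KP(\Omega\cap\{Y_k\ge-K\}).$$
By Lemma 4.1(b), the measures $P(Y_k\in\cdot)/\pi_k$ are thus bounded on every compact interval $[-K,\infty]$. Pass to a subsequence along which they converge vaguely on $(-\infty,\infty]$ to a measure $\mu$. Put $H(y)=\mu((y,\infty])$. Then $H$ is finite, and $H(y)\ge1$ for $y<0$.

Let $\psi$ be bounded and continuous on $(-\infty,\infty]^2$, and zero when its first argument is sufficiently negative. Lemmas 4.1(b) and 4.3 give, for all $s,t\ge0$,
$$\pi_k^{-1}E\psi(Y_k,\Lambda)\to\int E\psi(y,y+\xi_{s+t})\,\mu(dy). \tag{3}$$
We identify $\mu$ in three steps.

*Step 1: the hazard rate is at most one.* With $m=m'$, we have $Eg(Y_k)\ge Eg(\Lambda)$ for every nondecreasing $g\ge0$. By (3) and monotone approximation,
$$H(y)\ge EH(y-\xi_r)\qquad\text{for all }y\in\mathbb R,\ r>0.$$
Thus $(H(y-\xi_{ir}))_{i\ge0}$ is a nonnegative supermartingale. Stop it when $\xi_{ir}$ first exceeds $x>0$, and let $r\to0$. Since $P(\sup_t\xi_t>x)=e^{-x}$, we obtain $H(y)\ge e^{-x}H(y-x)$.

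Hence $z=-\log H$ is finite and Lipschitz, with $0\le z'\le1$. On $\mathbb R$ we have $\mu(dy)=z'(y)e^{-z(y)}dy$. As $H$ is continuous, $H(0)=1$.

*Step 2: a Hardy inequality.* Let $g$ be Lipschitz, zero near $-\infty$ and constant near $+\infty$. We claim that
$$\frac14\int g^2\,d\mu\le\int_{\mathbb R}(g')^2\,d\mu. \tag{4}$$
Replacing $g$ by $\int_{-\infty}^y|g'|$ and rescaling, we may assume that $g$ is nondecreasing with values in $[0,1]$. Take $m=m'$ and $s=t>0$. By symmetry and exchangeability,
$$\begin{aligned}Eg(Y_k)^2-\|E(g(Y_k)\mid\mathcal F_{k-m})\|_2^2&=\tfrac12E\big(g(Y_k)-g(Y')\big)^2\\&=E\big(g(Y_k)-g(Y')\big)_+^2\le E\big(g(Y_k)-g(\Lambda)\big)_+^2 .\end{aligned}$$
Divide by $\pi_k$. Apply Lemmas 4.2 and 4.1(a) on the left, and (3) on the right. For $\kappa<1/4$ this yields
$$(1-e^{-\kappa s})\int g^2\,d\mu\le\int E\big(g(y)-g(y+\xi_{2s})\big)_+^2\,\mu(dy).$$
After division by $s\le1$, the last integrand is uniformly bounded. It vanishes near $-\infty$ and at $+\infty$. As $s\to0$, it tends to $g'(y)^2$ wherever $g$ is differentiable. Since $\mu$ is absolutely continuous on $\mathbb R$, we obtain (4) by letting $s\to0$ and then $\kappa\uparrow1/4$.

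*Step 3: the hazard rate equals one.* We first apply (4) to three simple functions.

- Let $g$ rise linearly from $0$ to $1$ on $[-R,0]$. Then $1/4\le R^{-2}H(-R)$, so $H(-\infty)=\infty$.
- Let $g$ rise linearly from $0$ to $1$ on $[0,R]$. Then $\mu(\{\infty\})/4\le R^{-2}$, so $H(\infty)=0$.
- Let $g'$ be the indicator of $\{z'=0\}\cap[-R,R]$. The right side of (4) vanishes. Since $H(R)>0$, this set has Lebesgue measure zero.

Thus $z$ is an increasing bijection of $\mathbb R$, and $z'>0$ almost everywhere.

Now put $\phi_R(x)=(1-|x|/R)_+$ and $\chi_R=(\phi_R/2+\phi_R')^2$. Apply (4) to $g=e^{z/2}\phi_R(z)$. A change of variables gives
$$\int(z')^3\chi_R(z)\,dy\ \ge\ \frac14\int\phi_R^2\,dx=\int\chi_R\,dx-\frac2R=\int z'\chi_R(z)\,dy-\frac2R .$$
Therefore $\int z'(1-(z')^2)\chi_R(z)\,dy\le2/R$. The integrand is nonnegative, and $\chi_R\to1/4$ as $R\to\infty$. Fatou's lemma gives $z'=1$ almost everywhere. Hence $H(y)=e^{-y}$ for every subsequential limit, which proves the first assertion.

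For the second, pass to a subsequence along which $k'-k$ has constant sign and $|k'-k|u^2/k\to r$. Use (3) with $m=0$ or $m'=0$ to get
$$\liminf\frac{\pi_{k'}}{\pi_k}\ge\int P(y+\xi_r>0)e^{-y}dy=Ee^{\xi_r}=1 .$$
Interchanging $k$ and $k'$ completes the proof. ∎

Next we show that the remainder in (2) can be neglected at all exceedances in a window.

**Proposition 4.5.** *Let $(k'-k)u^2/k\to T\in(0,\infty)$ and $\eta>0$. Let $\mathcal R_K$ be the event that some $l\in[k,k']$ satisfies $Y_l>0$ and at least one of the conditions $R_l>2\eta$ and $Y_k\le-K$. Then*
$$\lim_{K\to\infty}\limsup\ P(\mathcal R_K)/\pi_k=0 .$$

*Proof.* For each real $y$, Proposition 4.4 and Lemma 4.3 give
$$\frac{P(Y_{k'}>y)}{\pi_k}\to e^{-y},\qquad\frac{P(Y_k>-K,\ \Lambda_{k'}>y)}{\pi_k}\to\int_{-K}^\infty P(x+\xi_T>y)e^{-x}dx .$$
The second event is contained in the first, and the integral increases to $e^{-y}$ as $K\to\infty$. So the difference of the two events has vanishing relative probability in the iterated limit.

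If $R_{k'}>\eta$, then $\Lambda_{k'}\le y<Y_{k'}$ for some $y\in\eta\mathbb Z$. On $\{-C<Y_{k'}\le C'\}$ only finitely many such $y$ occur, and $P(Y_{k'}>C')/\pi_k\to e^{-C'}$. Letting $C'\to\infty$, we find that for every $C$,
$$\lim_{K\to\infty}\limsup\ \pi_k^{-1}P\big(Y_{k'}>-C,\ \text{and }R_{k'}>\eta\text{ or }Y_k\le-K\big)=0. \tag{5}$$

On $\mathcal R_K$, let $\theta$ be the first index $l$ with the stated property. It is a stopping time. Put
$$U_1=u\Big(\frac{f_\theta(W_{k'})}{\sqrt{k'}}-u\Big)\le Y_{k'},\qquad U_2=\frac{u\,(f_\theta-f_k)(W_{k'})}{\sqrt{k'}}\le R_{k'} .$$
Given $\mathcal F_\theta$, the variable $U_1$ has mean at least $-T/2-o(1)$ and variance at most $T+o(1)$. The variable $U_2$ has variance at most $4T+o(1)$, and its mean is at least $2\eta-o(1)$ when $R_\theta>2\eta$.

In the latter case, Cantelli's inequality gives $P(U_2>\eta\mid\mathcal F_\theta)\ge2c$ for some $c=c(\eta,T)\in(0,1/2)$. By Chebyshev's inequality, we can choose $C=C(\eta,T)$ with $P(U_1\le-C\mid\mathcal F_\theta)\le c$. On $\mathcal R_K$, the event in (5) then has conditional probability at least $c$. Its probability is therefore at least $cP(\mathcal R_K)$. ∎

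**Lemma 4.6.** *If $(k'-k)u^2/k\to T\in(0,\infty)$, then*
$$P\Big(\max_{k\le l\le k'}Y_l>0\Big)\sim\Pi(T)\pi_k,\qquad \Pi(T):=E\exp\Big(\max_{[0,T]}\xi\Big).$$
*Moreover, $1+T/2\le\Pi(T)\le2+T/2$.*

*Proof.* We have
$$\{Y_k>-K,\ \max_l\Lambda_l>0\}\subset\{\max_lY_l>0\}\subset\mathcal R_K\cup\{Y_k>-K,\ \max_l\Lambda_l>-2\eta\}.$$
Also, $\int P(y+\max_{[0,T]}\xi>-2\eta)e^{-y}dy=e^{2\eta}\Pi(T)$. Apply Lemma 4.3 and Propositions 4.4 and 4.5. Then let $K\to\infty$ and $\eta\to0$.

By Girsanov's theorem, $e^xP(\max_{[0,T]}\xi>x)=P(\max_{t\le T}(\xi_t+t)>x)$ for $x>0$. Integration gives $\Pi(T)=1+E\max_{t\le T}(\xi_t+t)$. By time reversal, $\max_{t\le T}(\xi_t+t)-(\xi_T+T)$ has the law of $\max_{[0,T]}\xi$, whose mean lies in $[0,1]$. ∎

We combine windows by the double sum method of Pickands [22].

**Proposition 4.7.** *Let $A=\{\max_{k\le l<2k}Y_l>0\}$. Then*
$$P(A)\sim\frac{u^2}2\sum_{l=k}^{2k-1}\frac{\pi_l}l,\qquad\|P(A\mid\mathcal F_k)\|_2^2=o(P(A)).$$

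*Proof.* Fix $T>0$. Put $N=\lceil u^2\log2/T\rceil$ and $k_i=\lceil2^{i/N}k\rceil$. For $0\le i<N$, let $\mathcal E_i=\{\max_{k_i\le l<k_{i+1}}Y_l>0\}$, and put $\varpi=\sum_{i<N}\pi_{k_i}$. Since $\pi_l\sim\pi_{k_i}$ uniformly for $k_i\le l\le k_{i+1}$, and $N\to\infty$,
$$\frac{u^2}2\sum_{l=k}^{2k-1}\frac{\pi_l}l\sim\frac T2\varpi,\qquad\max_i\pi_{k_i}=o(\varpi).$$
Apply Lemma 4.6 to single windows and to unions of two adjacent windows. Uniformly in $i$, it gives $P(\mathcal E_i)\sim\Pi(T)\pi_{k_i}$ and
$$P(\mathcal E_i\cap\mathcal E_{i+1})=(2\Pi(T)-\Pi(2T)+o(1))\pi_{k_i}\le(3+o(1))\pi_{k_i}.$$

Take $\kappa=1/5$ and the corresponding $\delta$ from Lemma 4.2. The function $P(\mathcal E_j\mid\mathcal F_{k_j})$ is symmetric. By Lemma 4.1(c), it is $O(e^{-u^2})$ on $\{\|W_{k_j}\|\le(1-\delta)u\sqrt{k_j}\}$. Apply Lemma 4.2 to its restriction to the complement. For $i\le j$ we have $\log(k_j/k_i)\ge(j-i)T/(2u^2)$, and so
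$$\|P(\mathcal E_j\mid\mathcal F_{k_i})\|_2\le e^{-(j-i)T/20}P(\mathcal E_j)^{1/2}+\omega, \tag{6}$$
where $\omega^2$ is negligible.

For $j\ge i+2$, we have $P(\mathcal E_i\cap\mathcal E_j)\le P(\mathcal E_i)^{1/2}\|P(\mathcal E_j\mid\mathcal F_{k_{i+1}})\|_2$. Put $\varepsilon_T=\sum_{r\ge1}e^{-rT/20}$. Then (6) and Lemma 4.1(a) yield
$$\sum_{j\ge i+2}P(\mathcal E_i\cap\mathcal E_j)\le(\varepsilon_T\Pi(T)+o(1))\varpi ,$$
where the sum is over all such pairs. By Bonferroni's inequalities, every limit point of $P(A)/\varpi$ lies between $(1-\varepsilon_T)\Pi(T)-3$ and $\Pi(T)$. Divide by $T/2$ and let $T\to\infty$ to obtain the first claim.

For the second claim, fix $T$ and sum (6) over $j$ with $i=0$. This gives
$$\|P(A\mid\mathcal F_k)\|_2\le C\max_j\pi_{k_j}^{1/2}+N\omega=o(\varpi^{1/2}).\qquad∎$$

We now return to an admissible $X$. The truncation below follows the idea of Feller [11] and Einmahl [8, 9] that moderately large summands rarely coincide with an exceedance. Write $X^t=X1_{\{\|X\|\le t\}}$. The Cauchy–Schwarz inequality, symmetrization and contraction give
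$$\|EX^t\|\le P(\|X\|>t)^{1/2},\qquad\operatorname{Var}f(X^t)\le1,\qquad E\Big\|\sum_{i\le k}(X_i^t-EX^t)\Big\|\le4E\|S_k\|. \tag{7}$$

Let $I_j$ be the set of integers in $[2^j,2^{j+1})$, and define
$$A_j(u)=\Big\{\max_{k\in I_j}\frac{\|S_k\|}{\sqrt k}>u\Big\},\qquad w_j(u)=2^jE\min\Big(\frac{\|X\|^4}{4^ju^4},1\Big).$$
Since $\sum_{j\le J}\min(x^22^{-j},2^j)\le4\min(x,2^J)$ for $x\ge0$,
$$\sum_{j\le J}w_j(u)\le4V(2^Ju^2)/u^2. \tag{8}$$

**Lemma 4.8.** *For every $\varepsilon>0$ there is $C$ such that, whenever $u\ge C$, $u^2\ge\varepsilon\log(j+1)$ and $k\in I_j$,*
$$P(A_j(u))\le Ce^{-0.47u^2}+Cw_j(u),\qquad p_k(u)\le e^{-0.47u^2}+Cu^{-4}w_j(1).$$

*Proof.* Let $t\ge2^{j/2}$ and $l\le2^{j+1}$. By (7), (A2) and (A3), both $l\|EX^t\|$ and $E\|\sum_{i\le l}(X_i^t-EX^t)\|$ are $o(u2^{j/2})$. This holds as $u\to\infty$, uniformly in the stated range.

For the first bound, take $t=u2^{j/2}$. Truncation changes a summand with probability at most $2w_j(u)$. Cover $I_j$ by at most $100$ integer intervals $[l,l']$ with $l'\le1.01\,l$. On each, apply Lemma A.1(b) with $\delta=0.02$ and $x=0.99u\sqrt l$. The exponential term is at most $e^{-0.47u^2}$, and the fourth moment term is at most $Cw_j(u)$.

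For the second bound, take $t=\sqrt k$. On the event defining $p_k(u)$, no summand is changed. The same inequality applies, now with fourth moment term at most $Cu^{-4}w_j(1)$. ∎

For $j\ge3$, put $\tau_j=2^{j/2}/\log j$ and $q_j=2^jP(\|X\|>\tau_j)$. Summing a geometric series gives
$$\sum_{3\le j\le J}q_j\le2(\log J)^2V(2^J)=O(\log^3J). \tag{9}$$
Call $j\ge3$ *good* if $q_j\le j^{-3/4}$. By (9), only $O(J^{3/4}\log^3J)$ indices $j\le J$ are not good.

For each $j$, let $W_k$ be the partial sums of the vectors $X_i^{\tau_j}-EX^{\tau_j}$. Put
$$\tilde p_k(u)=P(\|W_k\|>u\sqrt k)\quad(k\in I_j),\qquad\tilde A_j(u)=\Big\{\max_{k\in I_j}\frac{\|W_k\|}{\sqrt k}>u\Big\}.$$
The variance of each $f(X^{\tau_j})$ tends to that of $f(X)$. So, by (7) and (A3), these vectors form a regular array when $j\to\infty$, $k\in I_j$ and $\log j\le u^2\le5\log j$. Uniformly in this range, and for bounded $x$, we have proved that
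$$\tilde p_k(u)=e^{-(1/2+o(1))u^2},\qquad\tilde p_k(u+x/u)\sim e^{-x}\tilde p_k(u), \tag{10}$$
$$P(\tilde A_j(u))\sim\frac{u^2}2\sum_{k\in I_j}\frac{\tilde p_k(u)}k. \tag{11}$$

Moreover, $P(\tilde A_j(u)\mid X_1,\dots,X_{2^j})$ is a symmetric function. Let $F$ be an event determined by $X_1,\dots,X_{2^{i+1}}$, where $i<j$. Lemma A.4 and Proposition 4.7 give
$$\big|\operatorname{Cov}(1_F,1_{\tilde A_j(u)})\big|\le\varepsilon_j2^{-(j-i)/2}\big(P(F)P(\tilde A_j(u))\big)^{1/2},\qquad\varepsilon_j\to0. \tag{12}$$

**Lemma 4.9.** *Put $\eta_j=2j^{-3/8}$. There are summable numbers $e_j\ge0$ and events $D_j$ such that the following holds for all large good $j$, all $u\ge\sqrt{\log j}$ and all $k\in I_j$:*

*(a) $P(D_j)\le e_j+Cw_j(\sqrt{\log j})$;*

*(b) outside $D_j$, $\ \tilde A_j(u+\eta_j)\subset A_j(u)\subset\tilde A_j(u-\eta_j)$;*

*(c) $\tilde p_k(u+\eta_j)-e_j/\log j\le p_k(u)\le\tilde p_k(u-\eta_j)+e_j/\log j$.*

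*Proof.* Let $N$ count the indices $i<2^{j+1}$ with $\|X_i\|>\tau_j$. Define
$$D_j'=\{N\ge2\}\cup\Big(\{N\ge1\}\cap\tilde A_j\big(\tfrac12\sqrt{\log j}\big)\Big),$$
$$D_j=D_j'\cup\Big\{\max_{i<2^{j+1}}\|X_i\|>\tfrac14\sqrt{2^j\log j}\Big\}.$$
We have $P(N\ge2)\le2q_j^2$.

Fix $i$. On $\tilde A_j(\frac12\sqrt{\log j})$, the walk $W$ with its $i$-th summand omitted exceeds $\frac13\sqrt{2^j\log j}$ in norm before time $2^{j+1}$. This last event is independent of $X_i$. By Lemma A.1(a), its probability is at most $j^{-1/40}$ for large $j$. Summing over $i$, we get $P(D_j')\le4q_jj^{-1/40}$. The numbers $e_j=4q_jj^{-1/40}\log j$ are summable by (9), and (a) follows from a union bound.

By (7), $k\|EX^{\tau_j}\|\le\eta_j\sqrt k$. If $N=0$, then $\|S_k-W_k\|\le\eta_j\sqrt k$, and all summands have norm at most $\sqrt k$. This gives the inclusions needed for (b) and (c).

If $N=1$ and $D_j'$ fails, then $\tilde A_j(u+\eta_j)$ fails, and
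$$\frac{\|S_k\|}{\sqrt k}\le\tfrac12\sqrt{\log j}+\eta_j+\max_{i\le k}\frac{\|X_i\|}{\sqrt k}.$$
For large $j$, the right side is less than $u$ outside $D_j$. It is also less than $u$ when $\max_{i\le k}\|X_i\|\le\sqrt k$. This proves (b) and (c). ∎

*Proof of Theorem 1.* Put $L=LL\,n$ and $J=\lfloor\log_2n\rfloor$, so that $\log J=L+O(1)$. Let $\mathcal G$ be the set of good $j$ with $\sqrt J\le j<J$. We consider levels with $1.9L\le u^2\le2.1L$.

There are $O(J^{3/4}\log^3J)$ indices $j\le J$ outside $\mathcal G$, and $e^{-0.47u^2}=O(J^{-0.89})$. Lemma 4.8, (8) and (A2) therefore give, uniformly in $u$,
$$\sum_{j\le J,\ j\notin\mathcal G}\Big(P(A_j(u))+L\sum_{k\in I_j}\frac{p_k(u)}k\Big)\to0. \tag{13}$$
By Lemma 4.9(a), (8) and (A2), we also have $\sum_{j\in\mathcal G}P(D_j)\to0$.

Define
$$\tilde\lambda_n(u)=L\sum_{j\in\mathcal G}\sum_{k\in I_j}\frac{\tilde p_k(u)}k .$$
By (10), (13) and Lemma 4.9(c),
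$$\lambda_n(u)=(1+o(1))\tilde\lambda_n(u)+o(1),\qquad\tilde\lambda_n(u)=e^{L-u^2/2+o(L)}. \tag{14}$$
As $\lambda_n$ is nonincreasing, this shows that $u_n\sim a_n$, and hence $b_n\sim2L$.

For every $\varepsilon>0$ and large $n$, we have $\lambda_n(u_n+\varepsilon/a_n)\le1<\lambda_n(u_n-\varepsilon/a_n)$. Together with (10) and (14), this implies that for every real $x$,
$$\tilde\lambda_n(u_n+x/a_n)\to e^{-x},\qquad\lambda_n(u_n+x/a_n)\to e^{-x}. \tag{15}$$

Now let $u=u_n+(x+o(1))/a_n$, and write $\tilde A_j=\tilde A_j(u)$. By (10), (11) and (15),
$$\sum_{j\in\mathcal G}P(\tilde A_j)\to e^{-x},\qquad\max_{j\in\mathcal G}P(\tilde A_j)\to0.$$
In what follows, all indices lie in $\mathcal G$. Let $F_j=\bigcup_{i<j}\tilde A_i$. Then
$$P(F_j^c\cap\tilde A_j^c)=P(F_j^c)\big(1-P(\tilde A_j)\big)+\sum_{i<j}\operatorname{Cov}\big(1_{\tilde A_i\setminus F_i},1_{\tilde A_j}\big).$$
Iterating this identity and using (12), we obtain
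$$\Big|P\Big(\bigcap_j\tilde A_j^c\Big)-\prod_j\big(1-P(\tilde A_j)\big)\Big|\le\sum_{i<j}\varepsilon_j2^{-(j-i)/2}\big(P(\tilde A_i)P(\tilde A_j)\big)^{1/2}\to0 .$$
Hence $P(\bigcap_j\tilde A_j^c)\to\exp(-e^{-x})$. Finally, $\max_{j\in\mathcal G}\eta_j=o(1/a_n)$. So (13) and Lemma 4.9(b) give $P(M_n\le u_n+x/a_n)\to\exp(-e^{-x})$. ∎

### 4.2 Proof of Theorem 2

Write $L=LL\,n$. The hypothesis gives a constant $C$ with $P(M_n>C\sqrt L)\to0$. Put $c_n=4C^2L$. Since $\|X_k\|\le2\sqrt kM_n$ for $k\le n$, independence implies that $\sum_{k\le n}P(\|X\|^2>c_nk)\to0$. Thus
$$\frac{V(c_nn)}{c_n}\le\int_0^1P(\|X\|^2>c_nt)\,dt+\sum_{k\le n}P(\|X\|^2>c_nk)\to0 .$$
This proves (A2). In particular, $P(\|X\|>t)=o(t^{-2}LL\,t)$, so $X$ is integrable. The law of large numbers then forces $EX=0$.

Fix $f\in\mathcal D$, and put $\zeta_i=f(X_i)-f(X_i')$, where $(X_i')$ is an independent copy of $(X_i)$. With probability tending to one, the standardized partial sums of the $\zeta_i$ up to time $n$ are bounded by $2C\sqrt L$. Changing the sign of every $\zeta_i$ with $|\zeta_i|>K$ preserves the law of the sequence. By averaging the two sequences, we get the same bound for the variables $\zeta_i1_{\{|\zeta_i|\le K\}}$.

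Theorem 1 for bounded real variables now gives $E\zeta_1^21_{\{|\zeta_1|\le K\}}\le2C^2$. Letting $K\to\infty$, we obtain $Ef(X)^2\le C^2$. This proves (A1).

Conversely, let $B$ have type 2, and assume (A1) and (A2). With $t=\sqrt{nL}$,
$$E\|S_n\|\le C\sqrt{nV(t^2)}+2nE\|X\|1_{\{\|X\|>t\}}=o(\sqrt{nL}),$$
because (A2) gives $E\|X\|1_{\{\|X\|>t\}}=o(t^{-1}LL\,t)$. ∎

### 4.3 Proof of Theorem 3

Condition (1) implies that
$$\sum_{j\ge3}w_j(\sqrt{\log j})<\infty,\qquad\sum_{j\ge3}\frac{w_j(1)}{\log j}<\infty. \tag{16}$$
To see this, put $x=\|X\|^2$ and sum inside the expectation. Split the first series at $2^j=x/LL\,x$ and the second at $2^j=x$. Each is at most $C(1+x/LL\,x)$.

For $\varphi_n=\sqrt{3LL\,n}$, Lemma 4.8 and (16) show that the series in the theorem converges and that the probability is zero. Replacing a general $\varphi_n$ by its minimum with this sequence therefore changes neither the probability nor the convergence of the series. So we assume that $\varphi_n^2\le3LL\,n$.

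Suppose first that $\varphi_n^2<1.9LL\,n$ for infinitely many $n$. For such $n$, monotonicity gives $\varphi_k<\sqrt{1.9LL\,n}$ for all $k\le n$. Since $M_n/a_n\to1$ in probability, there are almost surely exceedances after every fixed time. By Lemma 4.9(c) and (10), the $n$-th partial sum of the series is at least $c\tilde\lambda_n(\sqrt{1.9LL\,n})-o(1)$. This tends to infinity by (14), so the theorem holds in this case.

It remains to treat the case where $1.9LL\,n\le\varphi_n^2\le3LL\,n$ eventually. Put $v_j=\varphi_{2^j}$. Call $j$ *tame* if it is good and $v_{j+1}-v_j\le1/\log j$. As $v_j$ is nondecreasing and $O(\sqrt{\log j})$, only $O(J^{3/4}\log^3J)$ indices $j\le J$ are not tame. Hence $j^{-0.89}\log j$ is summable over these indices. By Lemma 4.8 and (16), their blocks contribute a finite amount to the series, and almost surely contain only finitely many exceedances.

For tame $j$, put
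$$\ell_j=\log j\sum_{k\in I_j}\frac{\tilde p_k(v_j)}k,\qquad A_j^\pm=\tilde A_j(v_j\pm2/\log j).$$
By (10) and Lemma 4.9(c), the block $I_j$ contributes $(1+o(1))\ell_j+O(e_j)$ to the series. By (10) and (11), both $P(A_j^+)$ and $P(A_j^-)$ have the order of $\ell_j$. Outside $D_j$, for large tame $j$,
$$A_j^+\subset\{\|S_k\|>\varphi_k\sqrt k\text{ for some }k\in I_j\}\subset A_j^- .$$
By (16), only finitely many of these $D_j$ occur almost surely.

If $\sum\ell_j<\infty$, the Borel–Cantelli lemma gives probability zero. Otherwise, let $N_J$ count the events $A_j^+$ that occur for large tame $j\le J$. Then $EN_J\to\infty$, and (12) gives $\operatorname{Var}N_J\le C\,EN_J$. By Chebyshev's inequality and monotonicity, $N_J\to\infty$ almost surely. ∎

### 4.4 Proof of Theorem 4

We use the splitting into two ends from [5, Section 5.3], where it is credited to Yao and Davis. Let $m=\lfloor n/\log n\rfloor$. Only $O(LL\,n)$ dyadic blocks meet $(m,n]$. Apply Lemma 4.8 and (8) with $u=\varepsilon a_n$ to obtain
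$$\max_{m<k\le n}\|S_k\|/\sqrt k=o_P(a_n). \tag{17}$$
Thus $P(M_m=M_n)\to1$, and $a_nM_m-b_n\xrightarrow{d}G$. By (17), the terms of $T_n$ with $m<k\le n/2$ are uniformly $o_P(a_n)$.

For $k\le m$ and large $n$,
$$\Big\|\sqrt{\frac n{k(n-k)}}\Big(S_k-\frac knS_n\Big)-\frac{S_k}{\sqrt k}\Big\|\le\Big(\sqrt{\frac n{n-k}}-1+\sqrt{\frac k{n-k}}\Big)M_n\le\frac{3M_n}{\sqrt{\log n}} .$$
The right side is $o_P(1/a_n)$. The same estimates hold for the reversed sample. Hence
$$T_n=\max(M_m,M_m')+o_P(1/a_n),$$
where $M_m'$ is computed from $X_n,X_{n-1},\dots,X_{n-m+1}$. For large $n$, the variables $M_m$ and $M_m'$ are independent and identically distributed. The limiting distribution function is therefore $G^2=G_2$. ∎

### 4.5 Proof of Theorem 5

We keep the notation $L$, $J$ and $\mathcal G$ from the proof of Theorem 1. Note that $\sum_{j\in\mathcal G}\sum_{k\in I_j}k^{-1}\sim\log n$.

(i) Put $Q(u)=P(\Theta>u)$. We have
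$$|p_k(u)-P(\|S_k\|>u\sqrt k)|\le kP(\|X\|>\sqrt k)=O(k^{-1/2}).$$
Hence there is $\delta_n=O(J^{-3/2})$ such that, for $k\in I_j$ and $j\in\mathcal G$,
$$Q(u+\delta_n)-\delta_n\le p_k(u)\le Q(u-\delta_n)+\delta_n .$$
Since $\delta_nL\log n\to0$, relations (13) and (15) imply that $L\log n\;Q(u_n+x/a_n)\to e^{-x}$ for every $x$. This gives the assertion.

(ii) Admissibility follows from Theorem 2. Let $\gamma$ be a centered Gaussian vector with the covariance of $X$, and put $Q(u)=P(\|\gamma\|>u)$. Define $\gamma_j$ and $Q_j$ in the same way from $X^{\tau_j}-EX^{\tau_j}$.

The covariance of $\gamma$ minus that of $\gamma_j$ is the positive operator
$$E\big(X\otimes X\,1_{\{\|X\|>\tau_j\}}\big)+EX^{\tau_j}\otimes EX^{\tau_j}.$$
Its trace is at most $2E\|X\|^21_{\{\|X\|>\tau_j\}}$, which is $o(1/L)$ uniformly for $j\in\mathcal G$. So $\gamma$ has the law of $\gamma_j+\gamma_j'$, where $\gamma_j'$ is an independent centered Gaussian vector with $E\|\gamma_j'\|^2=o(1/L)$. Anderson's inequality gives $Q_j\le Q$.

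Let $u\sim a_n$ and $\eta>0$. By Lemma A.5, $Q(u+\eta/u)\sim e^{-\eta}Q(u)$, and $Q(u-r)\le Ce^{2ur}Q(u)$ for all $r\ge0$. Conditioning on $\gamma_j'$, we get
$$Q(u+\eta/u)\le Q_j(u)+CQ(u)\,E\big[e^{2u\|\gamma_j'\|}1_{\{u\|\gamma_j'\|>\eta\}}\big].$$
The expectation tends to zero, because $u\gamma_j'$ is Gaussian with vanishing second moment. As $\eta$ is arbitrary, $Q_j(u)\sim Q(u)$ uniformly for $j\in\mathcal G$.

We compare $\tilde p_k$ with $Q_j$ by Lindeberg's replacement method. Take $u=u_n$. Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eta,\infty)$. Put $h(x)=\psi(u(\|x\|-u))$. The third derivative of $h$ is $O(u^3)$, and it vanishes for $\|x\|\le u$. The second order Taylor remainder at $x$, with increment $y$, is therefore at most
$$Cu^3\|y\|^3\big(1_{\{\|x\|>u-1\}}+1_{\{\|y\|>1\}}\big).$$

Replace the summands of $W_k/\sqrt k$ one at a time by independent copies of $\gamma_j/\sqrt k$. The terms of order one and two cancel. By Lemmas A.1(a) and A.5, each intermediate sum, with the current summand omitted, exceeds $u-1$ in norm with probability at most $e^{-cu^2}$. The scaled truncated summands have norm at most $1$, and the scaled Gaussian summands have fourth moment $O(k^{-2})$. For $k\in I_j$ we obtain
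$$|Eh(W_k/\sqrt k)-Eh(\gamma_j)|\le Cu^3\Big(e^{-cu^2}2^{-j/2}\big(1+E\|X\|^31_{\{\|X\|\le2^{j/2}\}}\big)+2^{-j}\Big).$$

Since $\sum_j2^{-j/2}E\|X\|^31_{\{\|X\|\le2^{j/2}\}}\le CE\|X\|^2$, these bounds sum to $o(1/L)$ over $j\in\mathcal G$. Also,
$$1_{\{\|x\|>u+\eta/u\}}\le h(x)\le1_{\{\|x\|>u\}}.$$
Sum over $k$ with weights $L/k$, use (15), and let $\eta\to0$. This gives $L\log n\;Q(u_n)\to1$. By Lemma A.5,
$$\frac{u_n^2}2=L+\beta+o(1),\qquad\beta=\frac d2\log L-\log\Gamma(d/2)-\frac12\sum_{i>d}\log(1-\sigma_i^2).$$
Since $\beta^2=o(L)$, we conclude that $b_n=a_nu_n=2L+\beta+o(1)$. ∎

## Appendix A: Auxiliary results

**Lemma A.1** (Klein and Rio [16]; in the present form, Einmahl and Li [10, Section 3]). *Let $\zeta_1,\dots,\zeta_n$ be independent centered vectors in a separable Banach space. Put*
$$M=\max_{l\le n}\Big\|\sum_{i\le l}\zeta_i\Big\|,\qquad a=E\Big\|\sum_{i\le n}\zeta_i\Big\|,\qquad v=\sup_{\|f\|\le1}\sum_{i\le n}Ef(\zeta_i)^2 .$$

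*(a) If $\|\zeta_i\|\le\tau$ for all $i$, then for $x>0$,*
$$P(M>a+x)\le\exp\Big(-\frac{x^2}{2v+\tau(4a+3x)}\Big).$$

*(b) For $\delta>0$ there is a constant $C_\delta$, depending only on $\delta$, such that for $x>0$,*
$$P(M>2a+x)\le\exp\Big(-\frac{x^2}{(2+\delta)v}\Big)+C_\delta x^{-4}\sum_{i\le n}E\|\zeta_i\|^4 .$$

Both bounds extend to suprema over countable symmetric classes of centered functions, by passing to the limit along finite subclasses.

**Lemma A.2** (Kolmogorov; see [21, Lemma 8.1]). *Consider a sequence of sums $S$ of independent centered real variables bounded by $\tau$, with $\operatorname{Var}S=v$. If $x/\sqrt v\to\infty$ and $x\tau/v\to0$, then $P(S>x)\ge\exp(-(1+o(1))x^2/(2v))$.*

**Lemma A.3** (Erdős and Rényi; see Hájek [12]). *Let $S$ be the sum of a simple random sample of size $m$, drawn without replacement from real numbers $x_1,\dots,x_k$ with mean $\bar x$. Suppose that $m\to\infty$, $k-m\to\infty$ and $\max_i|x_i-\bar x|=o(\sqrt{\operatorname{Var}S})$. Then $(S-ES)/\sqrt{\operatorname{Var}S}$ is asymptotically standard normal.*

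The next lemma is the standard computation behind the maximal correlation bound of Dembo, Kagan and Shepp [6].

**Lemma A.4.** *Let $g$ be a symmetric square integrable function of $k$ i.i.d. variables, and let $g_d$ be its Hoeffding component [13] of degree $d$. Let $\mathcal F_m$ be generated by the first $m\le k$ variables. Then*
$$\|E(g\mid\mathcal F_m)\|_2^2=\sum_{d=0}^kr_d(m)\|g_d\|_2^2,\qquad r_d(m)=\binom md\Big/\binom kd\le(m/k)^d .$$
*In particular, $\operatorname{Var}E(g\mid\mathcal F_m)\le(m/k)\operatorname{Var}g$.*

*Proof.* In the orthogonal decomposition $g=\sum_{I\subset\{1,\dots,k\}}g_I$, conditioning on $\mathcal F_m$ retains exactly the terms with $I\subset\{1,\dots,m\}$. By symmetry, $\|g_I\|_2$ depends only on $|I|$. ∎

**Lemma A.5** (Zolotarev [25]). *Let $\gamma$ be a centered Gaussian vector in a Hilbert space, with covariance eigenvalues $1=\sigma_1^2=\dots=\sigma_d^2>\sigma_{d+1}^2\ge\dots$. As $u\to\infty$,*
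$$P(\|\gamma\|>u)\sim\frac{(u^2/2)^{d/2-1}e^{-u^2/2}}{\Gamma(d/2)}\prod_{i>d}(1-\sigma_i^2)^{-1/2}.$$
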